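# Exact critical scaling and a purification transition in the stochastically controlled quantum kicked top

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly applied measurement and feedback can hold a quantum kicked top of spin $S$ near an unstable fixed point. The critical behavior of this control transition has so far been inferred from numerics and from linearized or semiclassical models. We derive it rigorously for the full quantum dynamics. We prove that the transition lies at the classical threshold $p_c$, with exponents $\beta=\nu=1$ and $z=2$, and obtain the scaling function of the fidelity. Neither nonlinearity nor interference alters that function or its amplitude. We also show that control need not destroy quantum information. If the target is the parity-symmetric fixed point, the optimal lifetime of an encoded qubit is of order $\log S$ above $p_c$, of order $\log^2S$ at $p_c$, and at least a power of $S$ below $p_c$. The control transition is then also a purification transition.

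## I. Introduction

An unstable orbit of a chaotic system can be stabilized by feedback [2], even feedback applied only at random times [3]. Quantum versions of such protocols show a control-induced phase transition (CIPT), which may coincide with an entanglement transition or be separate from it [4]. Control transitions have also been found in classical spin chains [5].

Allocca et al. [6] described the quantum CIPT by an inverted oscillator with a cutoff, and obtained random-walk exponents from a Fokker–Planck approximation. Prasad et al. [1] studied the kicked top [7]. Their truncated Wigner approximation (TWA) gave the same exponents, but their quantum data gave $\beta=0.58(13)$ and second moments that departed from the TWA near the transition. They asked whether nonlinearity or interference changes the universality class.

A second question concerns purification [8]. The simulations in [1] showed rapid loss of an encoded qubit at every control rate, and the authors asked whether a small change of protocol could produce an information-theoretic transition. Earlier work on a monitored top without feedback found only smooth crossovers [9].

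Here we answer both questions, using several existing ideas. The walk between two walls comes from [6] and from the theory of noisy on-off intermittency [10]. Transport bounds for Husimi functions under unitary evolution appear in [11]. We prove a version for single measurement steps and iterate it beyond the Ehrenfest time. Our qubit is a cat code [12], and its protection is related to symmetry breaking in open systems [13]. We recover the state from the measurement record by a delay embedding [14].

Section II summarizes the results and Sec. III defines the model. Section IV reduces the quantum dynamics to a random walk, and Sec. V treats the two transitions. The technical estimates are proved in the Appendices.

## II. Summary of Results

Let $N=2S$ and $\ell=\frac12\ln N$. Let $\alpha(p)$ be the tail exponent defined in Eq. (4), which vanishes linearly at $p_c$. Near the transition, the steady-state fidelity with the target is

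$$F=\frac{A\,\alpha}{1-N^{-\alpha/2}}\,[1+o(1)].\tag{1}$$

The constant $A$ depends only on the linearized problem. At $p_c$ this reads $F\simeq A/\ell$. The transverse fluctuations are also of order $1/\ell$, so their exponent, estimated as $0.76(58)$ in [1], equals 1.

The optimal lifetime of one encoded qubit scales as follows.

| Target | $p<p_c$ | $p=p_c$ | $p>p_c$ |
|---|---|---|---|
| As in [1] | at least of order $\ell$ | of order $\ell^2$ | of order $\ell$ |
| Parity-symmetric | at least $e^{c\ell}$ | of order $\ell^2$ | of order $\ell$ |

The two rows use the same unitary and the same control operation. Only the target point differs.

## III. Classical and Quantum Kicked Top

A *kick* is the unitary $\hat U=e^{-ik\hat J_z^2/N}e^{-i\pi\hat J_y/2}$. Its classical limit is the map used in [1],

$$f(x,y,z)=(z\cos kx+y\sin kx,\ y\cos kx-z\sin kx,\ -x).\tag{2}$$

We consider two kinds of target $\mathbf r_*$:

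- A *generic target* is a hyperbolic fixed point with $z_*\ne0$. This includes the target of [1].
- The *symmetric target* is $(0,1,0)$, which is hyperbolic for $k>2$.

With polar angles $(\vartheta,\phi)$ about $\mathbf r_*$, set $\zeta=\sin(\vartheta/2)e^{i\phi}$. Let $M$ be the derivative of $f$ at $\zeta=0$ and $\lambda$ its unstable eigenvalue. Write $(u,w)$ for the unstable and stable components of $\zeta$, and $\|\zeta\|=\max(|u|,|w|)$.

### A. Quantum probabilistic control

Let $\hat n=\hat b^\dagger\hat b=S-\mathbf r_*\cdot\hat{\mathbf J}$, so that the target state is $|0\rangle$. A *control* is the measurement of [1], with Kraus operators

$$\hat K_m|n\rangle=\binom nm^{1/2}a^{n-m}(1-a^2)^{m/2}|n-m\rangle,\qquad 0<a<1.\tag{3}$$

Each step is independently a control with probability $p\in(0,1)$, and otherwise a kick. The sequence of choices is the *word*, and the outcomes $m$ form the *record*. A long run of controls sends every state close to $|0\rangle$, so the averaged channel has a unique steady state.

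Set $\xi_t=\ln|\lambda|$ for a kick and $\xi_t=\ln a$ for a control. Define $W_t=\sum_{s\le t}\xi_s$ and the reflected walk

$$Y_{t+1}=\min\{\ell,\max\{0,Y_t+\xi_{t+1}\}\}.$$

The drift $v=\mathbb E\xi$ vanishes at $p_c=\ln|\lambda|/\ln|\lambda/a|$, where the variance is $\mathcal D=\ln|\lambda|\ln(1/a)$. Let $\alpha$ be the nonzero root of

$$(1-p)|\lambda|^\alpha+pa^\alpha=1,\tag{4}$$

with $\alpha(p_c)=0$. Near $p_c$ we have $\alpha\simeq-2v/\mathcal D$. The *critical window* is the limit $N\to\infty$ with $\alpha\ell\to\chi\in\mathbb R$.

### B. Observables

As in [1], we use the steady-state averages $F=\langle0|\rho|0\rangle$ and

$$s_\perp^2=\frac{S+\langle\hat n(N-\hat n)\rangle}{S(S+1)}.$$

For purification, a reference qubit is maximally entangled with a two-dimensional subspace of the top, called the *code*. We write $\overline{S_{\rm anc}}(t)$ for the entropy of the reference in bits, averaged over words and records. By concavity it never increases.

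The positive constants $c,C$ never depend on $N$. A quantity is *negligible* if it is at most $\exp(-\ell^c)$.

## IV. Reduction to a Random Walk

### A. Classical orbits from quantum trajectories

For a set $B$ on the sphere, let $\hat\Pi_B=(N+1)\int_B|\mathbf r\rangle\langle\mathbf r|\,d\Omega/4\pi$, where $|\mathbf r\rangle$ is a spin coherent state. The Husimi distribution of $\rho$ is $B\mapsto\mathrm{Tr}\,\rho\hat\Pi_B$. Put $\delta=C\ell/\sqrt N$ with $C$ large.

**Lemma 1** (Appendix B). *For any initial state there is a random sequence of points $\mathbf r_t$ with the following properties. Given the word and the record up to time $t$, the point $\mathbf r_t$ has the Husimi distribution of the conditional state. Later letters of the word are independent of everything up to time $t$. For every word, each step satisfies the following with probability $1-e^{-c\ell^2}$. A kick has $|\mathbf r_{t+1}-f(\mathbf r_t)|\le\delta$. A control with outcome $m$ has*

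$$\big||\zeta_{t+1}|-a|\zeta_t|\big|\le\delta,\qquad\big|\sqrt{m/N}-\sqrt{1-a^2}\,|\zeta_t|\big|\le\delta,$$

*and, if $1-|\zeta_t|^2>N^{-1/2}$, also $|\zeta_{t+1}-a\zeta_t|\le\delta/\sqrt{1-|\zeta_t|^2}$.*

We call a sequence obeying these bounds an *orbit*. Interference enters only through the small displacements, whose law we never need. In drift arguments we continue with the exact classical maps after a first violation. This changes the distributions at time $t$ by at most $te^{-c\ell^2}$.

Appendix B also gives two conversions, valid for $R\ge\ell$ with error $e^{-c\ell^2}$. First, $\hat n$ and $N|\zeta|^2$ have the same probability of lying above or below $R^2$, up to a factor 2 in the threshold. Second, if $\hat u$ is the quadrature of $\hat b$ corresponding to $u$, then

$$\Pr(|\zeta|\le\tfrac12,\ \sqrt N|u|\le R)\le\Pr(|\hat u|\le CR)+e^{-c\ell^2}.\tag{5}$$

Lemma 1 identifies the classical limit of the control as $g(\zeta)=a\zeta$. The TWA in [1] uses a different map, proportional to $a\mathbf r+(1-a)\mathbf r_*$. For $a^2=1/2$, a point with $\vartheta=\pi/2$ is sent to $\sin^2\vartheta=3/4$ by $g$, but to about $0.85$ by that map. An order-one discrepancy in $s_\perp^2$ is therefore not by itself evidence of interference.

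### B. Linearized dynamics

The *linearized model* keeps Eq. (3) and replaces $\hat U$ by a Gaussian unitary $\hat U_0$ that acts on the quadratures as $M$.

**Lemma 2** (Appendix C). *Over any word, the exact and linearized evolutions differ in trace norm by at most $CN^{-1/6}\sum_s\langle\hat n+1\rangle_s^{1/2}$. The occupations may be evaluated in either model. The bound also holds when the record and the reference qubit are retained.*

On Wigner functions, a control multiplies the quadratures by $a$ and adds Gaussian noise of variance $(1-a^2)/4$. The linearized model therefore obeys

$$\langle\hat n+1\rangle_t\le Ce^{2W_t}\langle\hat n+1\rangle_0+C\sum_{1\le s\le t}e^{2(W_t-W_s)},\tag{6}$$

$$\Pr(|\hat u_t|\le R)\le CR\,e^{-(W_t-W_s)}\quad\text{if step }s\le t\text{ is a control}.\tag{7}$$

Now read the word backward from the final time. Let $\tilde W_i$ be the sum of the last $i$ increments. Let $M_i$ be the product of the corresponding matrices, each $M$ or $a\mathbb 1$, so that $\|M_i\|\asymp e^{\tilde W_i}$. Define

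$$\Sigma_i=(1-a^2)\sum_{i'\le i,\ i'\text{ a control}}M_{i'-1}M_{i'-1}^T,\qquad G_i=\frac2{\sqrt{\det(1+\Sigma_i)}}.$$

Any input state has output fidelity $F_i$ satisfying

$$F_i\le G_i,\qquad G_i-F_i\le Ce^{\tilde W_i}\langle\hat n+1\rangle_{\rm in}^{1/2}\tag{8}$$

(Appendix C). The sequence $G_i$ is nonincreasing, and we put $F_\infty(p)=\mathbb EG_\infty$.

Let $\sigma$ be the exit time of $\tilde W$ from $(-h,h)$, and let $\mathcal G_p(h)=\mathbb E[G_\sigma;\tilde W_\sigma\le-h]$.

**Lemma 3** (Appendix E). *The limit $A=\lim_{h\to\infty}h\,\mathcal G_{p_c}(h)$ exists and lies in $(0,\infty)$. Also $h\,\mathcal G_p(h)\to A$ whenever $h\to\infty$ with $|\alpha|\le Ch^{-4/3}$, and $F_\infty/\alpha\to A$ as $p\downarrow p_c$.*

### C. Tracking the walk

Let $T=\lfloor\ell^{9/4}\rfloor$ and $d=\ell^{\gamma_0}$, for a small constant $\gamma_0>0$. The *height* of an orbit is $X_t=\max\{2d,\ \ell+\ln\|\zeta_t\|\}$.

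**Proposition 4** (Appendix D). *Let $p$ be in the critical window, or fixed above $p_c$. Start from any state with $Y_0=\ell$, or from $|0\rangle$ with $Y_0=0$.*

*(a) For every word outside a negligible set, $X_t\le Y_t+C\ell^{1/10}$ for all $t\le T$, with conditional probability $1-e^{-c\ell^2}$.*

*(b) Outside a negligible event, $X_t\ge Y_t-\ell^{1/2}$ for all $t\le T$ from the first zero of $Y$ onward.*

By (a), $\langle\hat n\rangle\le N^{1/5+o(1)}$ whenever $Y\le\ell/5$. On such stretches Lemma 2 gives negligible error.

## V. Quantum Control and Purification Transitions

### A. Control transition

**Theorem 1.** *For either kind of target:*

*(a) At fixed $p$, $F\to F_\infty(p)$ as $N\to\infty$. The limit is zero for $p\le p_c$ and positive for $p>p_c$. As $p\downarrow p_c$, $F_\infty\sim A\alpha$.*

*(b) In the critical window,*

$$\ell F\to A\,\frac{\chi}{1-e^{-\chi}},\qquad c\le\ell s_\perp^2\le C.$$

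*(c) In the critical window, start from $|0\rangle$. The distribution of $\ln(1+\hat n)/\ln N$ at time $\lfloor\tau\ell^2\rfloor$ converges to that of a Brownian motion at time $\tau$. This motion starts at 0, is reflected in $[0,1]$, and has variance $\mathcal D$ and drift $-\chi\mathcal D/2$.*

The three parts give $\beta=1$, $\nu=1$ and $z=2$.

*Proof of (a).* For $p\le p_c$ the walk $\tilde W$ is unbounded above, so $G_\infty=0$ almost surely. For $p>p_c$ the series $\Sigma_\infty$ converges, so $F_\infty>0$. Lemma 3 gives the behavior near $p_c$.

By stationarity, $F$ is at most the norm of $|0\rangle\langle0|$ evolved for $i$ steps in the Heisenberg picture. As $N\to\infty$, this operator converges in trace norm to its linearized counterpart. Indeed, $\hat U\to\hat U_0$ strongly, and the adjoint control is bounded on trace-class operators because $\sum_m\hat K_m\hat K_m^\dagger=a^{-2}$. Equation (8) gives $\limsup F\le\mathbb EG_i$, and we let $i\to\infty$.

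For $p>p_c$, run the steady state for $T$ steps. Outside a negligible event, $Y\le\ell^{1/2}$ during the last $i=\lfloor T/2\rfloor$ steps and $\tilde W_i\le-cT$. Proposition 4(a) and Eq. (8) give $F=\mathbb EG_i+o(1)$.

*Proof of (b).* Again run the steady state for $T$ steps. Take $h=\ell^{3/4}$, and let $\sigma$ be the exit time of the walk read backward from $T$. Outside a negligible event, $\sigma\le h^{5/2}$, and $Y$ has hit zero and forgotten its initial value by time $T/2$.

Given the last $\sigma$ letters, $Y^-=Y_{T-\sigma}$ therefore has the stationary law of $Y$, up to negligible error. In that law, $\Pr(Y\ge y)$ is the probability that the free walk reaches $y$ before falling below $y-\ell$ [15]. Optional stopping of $e^{\alpha W}$, or of $W$ if $\alpha=0$, yields

$$\Pr(Y^-\le y)=\frac{1-e^{-\alpha y}}{1-e^{-\alpha\ell}}+O(1/\ell).\tag{9}$$

There are three cases.

1. Suppose $\tilde W_\sigma\ge h$, or $\tilde W_\sigma\le-h$ and $Y^-\ge h+3\ell^{1/2}$. Then $Y_T\ge2\ell^{1/2}$. By Proposition 4(b), these words contribute negligibly to $F$.
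2. Suppose $\tilde W_\sigma\le-h$ and $Y^-\le h-3\ell^{1/2}$. Then $Y\le4h$ throughout the last $\sigma$ steps, so the linearization applies. Proposition 4(a) gives $e^{\tilde W_\sigma}\langle\hat n+1\rangle_{\rm in}^{1/2}\le e^{-\ell^{1/2}}$. By Eq. (8), the fidelity equals $G_\sigma$ up to negligible error.
3. In the remaining case the linearization still applies. The fidelity lies between 0 and $G_\sigma$, up to negligible error.

Hence, up to negligible terms,

$$F=\mathcal G_p(h)\,\Pr\big(Y^-\le h+O(\ell^{1/2})\big).$$

The first factor is asymptotic to $A/h$ by Lemma 3. The second is asymptotic to $(h/\ell)\chi/(1-e^{-\chi})$ by Eq. (9). The bounds on $s_\perp^2$ are proved in Appendix F.

*Proof of (c).* Proposition 4 gives $|X_t-Y_t|\le\ell^{1/2}$. Apply Donsker's theorem and the continuity of two-sided reflection [16], then convert $N|\zeta|^2$ to $\hat n$. ∎

### B. Purification transition

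**Theorem 2.**

*(a) Take the symmetric target and any fixed $p<p_c$. The code spanned by $|J_z=\pm S\rangle$ satisfies*

$$\overline{S_{\rm anc}}(t)\ge1-CtN^{-c}\qquad\text{for all }t\ge1.$$

*(b) For either target there is a code with $\overline{S_{\rm anc}}(t)\to1$ whenever $t=o(\ell^2)$ and $|v|t\le\ell/8$.*

*(c) For either target and every code, $\overline{S_{\rm anc}}(t)\to0$ if $p>p_c$ is fixed and $t\ge2\ell/|v|$. The same holds in the critical window if $t/\ell^2\to\infty$.*

Part (b) applies to the unmodified protocol of [1]. At the time $t=\log_2S$ examined there, a suitable code retains the whole qubit as $S\to\infty$, for an interval of rates around $p_c$.

Both lower bounds use the parity $\hat P=(-1)^{\hat n}$. It satisfies $\hat K_m\hat P=(-1)^m\hat P\hat K_m$ and commutes with $\hat U_0$. For the symmetric target, $\hat P\propto e^{i\pi\hat J_y}$ also commutes with $\hat U$.

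Suppose the kicks commute with $\hat P$, and encode in $|\psi\rangle$ and $\hat P|\psi\rangle$. Records then have the same probabilities as for the initial state $|\psi\rangle$. The reference has eigenvalues $(1\pm\langle\hat P\rangle)/2$, evaluated in the conditional state evolved from $|\psi\rangle$. Its entropy is at least $1-\langle\hat P\rangle^2$.

Let $\hat Q$ be a Hermitian operator of norm at most 1 that anticommutes with $\hat P$. It may depend on the word and the record. Then $\langle\hat P\rangle^2+\langle\hat Q\rangle^2\le1$, and so

$$\overline{S_{\rm anc}}\ge\big(\mathbb E\langle\hat Q\rangle\big)^2.\tag{10}$$

*Proof of (a).* Take $|\psi\rangle=|J_z=S\rangle$. Its orbit starts within $\delta$ of a point with $\vartheta=\pi/2$. We show that the record localizes the orbit away from both poles $\pm\mathbf r_*$.

*Step 1: the orbit avoids the target.* Let $i=\lfloor\gamma\ell\rfloor$ and $R=e^{vi/4}$, which is a positive power of $N$. Choose $\gamma$ small enough that:

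- $R\le N^{1/40}$;
- in $i$ steps, an orbit starting at $\sqrt N|\zeta|\ge N^{1/10}/2$ shrinks by at most a factor $N^{1/40}$;
- in $i$ steps, $\langle\hat n+1\rangle$ grows by at most a factor $N^{1/20}$ in the linearized model.

We claim that

$$\Pr(\sqrt N|\zeta_t|\le R)\le CN^{-c}\qquad\text{for every }t.\tag{11}$$

For $t<i$ this follows from the starting point. Otherwise, split the conditional state at time $t-i$ into its components with $\hat n>N^{1/5}$ and $\hat n\le N^{1/5}$. The probability is at most twice the sum of their separate contributions.

The first component contributes $e^{-c\ell^2}$, by Lemma 1. For the second, linearization costs $CiN^{-1/24}$. Since $v>0$, with probability $1-e^{-ci}$ the last $i$ steps include a control at a time $s$ with $W_t-W_s\ge vi/2$. Equations (5) and (7) then bound the contribution by $C/R$. This proves Eq. (11).

*Step 2: a fixed block reveals the orbit up to sign.* Consider the block made of $J$ controls followed by control, kick, control, kick, control. After the first $J$ steps, $|\zeta|\le a^J+C\delta$.

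Put $\Phi=f\circ g$, which is odd in $\zeta$. The next three outcomes determine $|\zeta|$, $|\Phi\zeta|$ and $|\Phi^2\zeta|$ to within $C\delta$. Consider the even map

$$H(\zeta)=(|\zeta|^2,|\Phi\zeta|^2,|\Phi^2\zeta|^2).$$

With unit eigenvectors, the components of its quadratic part are proportional to

$$\lambda^{2l}u^2+2\kappa\,uw+\lambda^{-2l}w^2,\qquad l=0,1,2.$$

Here $\kappa$ is the inner product of the eigenvectors. In the $(x,z)$ plane these are proportional to $(\lambda,-1)$ and $(1/\lambda,-1)$, so $\kappa\ne0$. The Vandermonde determinant shows that the three forms are linearly independent.

For two points, set $\varrho=\max(|\zeta|,|\zeta'|)$ and $e_0=\min_\pm|\zeta\pm\zeta'|$. Their quadratic parts differ by at least $c|\zeta-\zeta'||\zeta+\zeta'|\ge c\varrho e_0$. Their even remainders differ by at most $C\varrho^3e_0$. For a large constant $J$ we thus have $|H(\zeta)-H(\zeta')|\ge c\varrho e_0$.

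Equal records imply $|H(\zeta)-H(\zeta')|\le C\varrho\delta$. Any two orbits with the same record therefore end the block within $C\delta$ of each other, up to the sign of $\zeta$.

*Step 3: the sign is never lost.* Fix a small $\gamma'>0$. With probability $1-CtN^{-c}$, every stretch of $\gamma'\ell$ steps up to time $t$ contains the block, and $\sqrt N|\zeta_s|>R$ for all $s\le t$. Call such orbits, started as above, *safe*.

Each control leaves the orbit at distance at least $c$ from $-\mathbf r_*$. That point is fixed by the bi-Lipschitz map $f$, so after $l$ further kicks the distance is at least $C^{-l-1}$. The next control therefore changes the separation $e$ of two safe orbits to at most $C^{l+1}(e+\delta)$.

Take two safe orbits with the same word and record. Suppose they are within $C\delta$ at the start, or at the end of a block. Until the next block ends, their separation is at most

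$$C^{\gamma'\ell}\delta\le\sqrt{R/N},$$

provided $\gamma'$ is small. This is much less than their distance from $\mathbf r_*$. The sign in Step 2 must therefore be positive, and the separation returns to $C\delta$.

By induction, all safe orbits with a given word and record end in one cap $B$ of radius $\sqrt{R/N}$. If there are none, take $B$ empty. Both poles are much farther away than this radius, so $B$ is disjoint from its image under parity.

Set $\hat Q=\hat\Pi_B-\hat P\hat\Pi_B\hat P$. It anticommutes with $\hat P$, has norm at most 1, and satisfies $\langle\hat Q\rangle\ge2\langle\hat\Pi_B\rangle-1$. Lemma 1 gives $\mathbb E\langle\hat\Pi_B\rangle\ge1-CtN^{-c}$. Equation (10) finishes the proof.

*Proof of (b).* Let $|\psi\rangle$ be the spin coherent state with $\sqrt Nu=e^{\ell/6}$ and $w=0$. Its overlap with $\hat P|\psi\rangle$ is negligible. By Kolmogorov's inequality, $\max_{s\le t}|W_s|\le\ell/7$ with probability tending to 1.

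For such words, Eq. (6) gives $\langle\hat n+1\rangle\le CtN^{13/42}$. The error in Lemma 2 is $O(t^{3/2}N^{-1/84})$. The mean ancilla entropy is a conditional entropy of a qubit, so it is continuous in trace norm independently of the size of the record [17]. We may therefore use the linearized model.

There, $\hat u_t$ is distributed as $\pm e^{W_t}$ times the sum of $\hat u_0$ and Gaussian noise. The sign is fixed by the word. The noise has standard deviation at most $C\sqrt t\,e^{\ell/7}$, whereas $\hat u_0=e^{\ell/6}+O(\ell)$ with probability $1-o(1)$. Apply Eq. (10) with $\hat Q=\pm\operatorname{sgn}\hat u$.

*Proof of (c).* By monotonicity we may assume $t\le T$. With probability $1-o(1)$, the walk $Y$ hits zero by time $3t/4$. At that time $\langle\hat n+1\rangle\le e^{C\ell^{1/10}}$, and the linearization holds for the next $\ell^{3/4}$ steps. In the critical window, replacing $p$ by $p_c$ during these steps changes their law by $o(1)$ in total variation.

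Let $\tau_i$ be the first time the walk has descended by a further $i$, for $i\le\ell^{1/4}$. With probability $1-o(1)$, all these times fall in the first half of the stretch. The gaps $\tau_i-\tau_{i-1}$ have bounded moments of order $1/4$, because first-passage tails decay at least as fast as an inverse square root [18]. For $i\ge\ell^{1/5}$, Eq. (6) bounds the occupation at $\tau_i$ by

$$C+C\sum_{i'\le i}e^{-2(i-i')}(\tau_{i'}-\tau_{i'-1}).$$

This also has a bounded moment of order $1/4$.

Given $\eta>0$, there is thus a constant $R$ such that, with probability at least $1-\eta$, half of these bounds are below $R$. Choose $J$ with $Ra^{2J}\le\eta$. Each of these stopping times is followed by $J$ controls with probability $p^J$. So with probability $1-\eta-o(1)$, the word contains a time at which the fidelity is at least $1-\eta-o(1)$.

On each trajectory, the largest eigenvalue of the reference is at least the fidelity of the top. By concavity, the mean entropy for such a word is at most the binary entropy of $\eta+o(1)$, at that time and afterward. Let $\eta\to0$. ∎

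## VI. Conclusion and Outlook

The CIPT of the exact quantum kicked top belongs to the random-walk class. Its fidelity, including the amplitude, is fixed by the linearization at the target. Moving the target to the symmetric fixed point gives a phase in which one qubit survives for a time exponential in the effective system size $\log S$. That phase ends exactly at $p_c$.

These results are asymptotic in $S$, and the constants are not optimized. We have not found the amplitude of $s_\perp^2$, so we do not claim that the mismatch of control maps explains the whole discrepancy reported in [1]. The protected phase assumes perfect detection and concerns one qubit. It does not imply volume-law entanglement. For a generic target below $p_c$, we have only a lower bound on the lifetime.

## Appendix A: Fixed Point Analysis

### 1. The stable manifold is not straight

Set $j=2$ for a generic target and $j=3$ for the symmetric one. A kick acts as

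$$u'=\lambda u+c_0w^j+O(|u|\|\zeta\|^{j-1}+\|\zeta\|^{j+1}),\qquad w'=w/\lambda+O(\|\zeta\|^j).\tag{A1}$$

We show that $c_0\ne0$.

For a generic target, $c_0=0$ would mean that the stable manifold has zero geodesic curvature at $\mathbf r_*$. The map $f$ is a rotation followed by the twist $\varphi\mapsto\varphi+kz$, where $\varphi$ is the longitude about the $z$ axis. The stable direction is not tangent to a latitude circle, since otherwise $f$ would preserve its length.

So the curves before and after the twist are graphs $\varphi(z)$. Such a graph has zero curvature exactly when

$$\varphi''=z\Big[\frac{3\varphi'}{1-z^2}+(1-z^2)\varphi'^3\Big].$$

The twist preserves $\varphi''$ and shifts $\varphi'$ by $k$. For $z\ne0$ the right side is strictly monotone in $\varphi'$, so the two curves cannot both satisfy the equation. Rotations preserve curvature, so $c_0\ne0$.

For the symmetric target, $f$ is odd in $(x,z)$, and $\lambda+1/\lambda=k$. On the stable line $z=-\lambda x$, Eq. (2) gives $z'=-x$ and

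$$x'=x/\lambda-k^3x^3/6+O(x^5).$$

The image leaves the line at cubic order. Since $\zeta$ is a radial rescaling of $(x,z)$, again $c_0\ne0$.

### 2. An attracting region

For small $\varepsilon\ge N^{-1/30}$, let $q=|w|^j/|u|$ and $\mathcal A_\varepsilon=\{|u|\le\varepsilon,\ q\le\varepsilon\}$. In this region $|u|\ge\|\zeta\|^j$. If also $|u|\ge\delta/\varepsilon$, then Eq. (A1) and Lemma 1 give

$$|u'|=e^\xi|u|\,[1+O(|u|+q+\delta/|u|)],\qquad q'\le\theta_0q+C(|u|^3+\delta).\tag{A2}$$

Here $\theta_0<1$ is slightly larger than $\max(a^{j-1},|\lambda|^{-j-1})$. Thus an orbit can leave only by reaching $|u|>\varepsilon$, or after $|u|$ falls below $\delta/\varepsilon$.

Next consider the set $\{N^{-1/9}\le\|\zeta\|\le\varepsilon^3\}\setminus\mathcal A_\varepsilon$. We claim that an orbit remains in it for $i$ steps with probability at most

$$\varepsilon^{-C}e^{-ci}.\tag{A3}$$

In this set, $\omega=u/w^j$ satisfies $|\omega|<1/\varepsilon$. Up to errors $O(\varepsilon^2)$, it evolves as

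$$\text{kick: }\ \omega\mapsto\omega_0+\lambda^{j+1}(\omega-\omega_0),\qquad\text{control: }\ \omega\mapsto a^{1-j}\omega,$$

where $\omega_0=c_0\lambda^j/(1-\lambda^{j+1})\ne0$.

Both maps expand, and their fixed points differ. Beyond some constant $\omega_1$, both multiply $|\omega|$ by a factor bounded away from 1. Every $\omega$ is at least $|\omega_0|/2$ from one of the two fixed points. A run of fixed length of the corresponding letter therefore carries $|\omega|$ beyond $\omega_1$.

This occurs after a geometrically distributed time. A further $C\ln(1/\varepsilon)$ steps force the orbit out of the set, which proves (A3).

## Appendix B: Coupling of Husimi Distributions

### 1. From overlaps to a coupling

For operators $0\le E,E'\le1$,

$$E\le E'+3\sqrt{\mathrm{Tr}\,E(1-E')}.\tag{B1}$$

To see this, note that $\|E^{1/2}\psi\|\le\|E'\psi\|+\|E^{1/2}(1-E')\|$ for unit $\psi$. The first term is at most $\langle E'\rangle^{1/2}$. The square of the second is at most $\mathrm{Tr}\,E(1-E')$. Squaring proves (B1).

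Strassen's theorem [19] states the following. Let $\mu,\mu'$ be probability measures on compact metric spaces and $\Gamma$ a closed relation. If $\mu'(B')\le\mu(\Gamma^{-1}B')+\eta$ for all closed $B'$, then some coupling gives $\Gamma$ probability at least $1-\eta$.

Let $\Gamma$ be the relation in Lemma 1 between the input point and the output, which consists of a point and, for a control, an outcome. In (B1), take $E$ to be the Heisenberg-picture operator for an output in $B'$, and take $E'=\hat\Pi_{\Gamma^{-1}B'}$.

If coherent inputs violate $\Gamma$ with probability at most $e^{-c\ell^2}$, then $\mathrm{Tr}\,E(1-E')\le(N+1)e^{-c\ell^2}$. The required coupling then exists for *every* input state. At each step, apply it to the current conditional state and sample the output given $\mathbf r_t$.

It remains to treat coherent inputs. Powers of $N$ can be absorbed into $e^{-c\ell^2}$.

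### 2. Kicks

Rotations move Husimi distributions rigidly. Split the twist into finitely many twists of strength $k'\le1/2$. Their couplings compose, because the classical maps are Lipschitz.

Up to a phase, one such twist sends $|\mathbf r\rangle$ to $e^{-ik'\hat Z^2}|\tilde{\mathbf r}\rangle$. Here $\tilde{\mathbf r}$ is the classical image and $\hat Z=(\hat J_z-Nz/2)/\sqrt N$.

View $|\tilde{\mathbf r}\rangle$ as a product of $N$ qubits. Hoeffding's inequality gives $\Pr(|\hat Z|>y)\le2e^{-2y^2}$, and hence $\|\hat Z^{2D}|\tilde{\mathbf r}\rangle\|\le\sqrt2\,D!$. Truncating the exponential after $D=\lceil\ell^2\rceil$ terms leaves an error of at most $\sqrt2\,2^{-D}$.

The truncated vector has at most $2D$ qubits flipped relative to $\tilde{\mathbf r}$. In $|\mathbf r'\rangle$, the number flipped is $\mathrm{Bin}(N,|\mathbf r'-\tilde{\mathbf r}|^2/4)$. So the overlap is at most $e^{-c\ell^2}$ once $|\mathbf r'-\tilde{\mathbf r}|>C\ell/\sqrt N$.

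### 3. Controls

For a coherent input, $m$ has law $\mathrm{Bin}(N,(1-a^2)|\zeta|^2)$. This gives the bound on the outcome.

The remaining occupation has law $\mathrm{Bin}(N,a^2|\zeta|^2)$. The output overlap with $|\mathbf r'\rangle$ is at most the classical fidelity of the two number distributions, which is at most $e^{-N(|\zeta'|-a|\zeta|)^2}$. This gives the radial bound.

For the angle, put $\mu=N(1-|\zeta|^2)>N^{1/2}$ and $\psi_\mu(y)=[e^{-\mu}\mu^y/\Gamma(y+1)]^{1/2}$. Set $\psi_\mu$ to zero at negative integers. Let $|\beta\rangle$ be the oscillator coherent state with $\beta=\sqrt N\zeta$. Comparing number amplitudes gives

$$|\mathbf r\rangle=\frac{\psi_\mu(N-\hat n)}{\psi_N(N)}|\beta\rangle=\int_{-\pi}^\pi\hat h(s)\,|\beta e^{is}\rangle\,ds.\tag{B2}$$

The Fourier series $\hat h$ is bounded by a power of $N$.

The product formula for the gamma function gives $|\psi_\mu(y+iy')|\le e^{y'^2/4y}$ for $y>0$. Apply Cauchy's estimate on discs of radius $\ell\sqrt\mu$. The $D$-th differences of $\psi_\mu$ are then at most $(C\ell/\sqrt\mu)^D$ on $|y-\mu|\le\mu/2$. Elsewhere they sum to at most $2^De^{-c\mu}$. Summing by parts $D=\lceil\ell^2\rceil$ times gives

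$$|\hat h(s)|\le e^{-c\ell^2}\qquad\text{for }|s|>C\ell/\sqrt\mu.$$

The dilation of Eq. (3) sends $|\beta\rangle$ to $|a\beta\rangle|\sqrt{1-a^2}\beta\rangle$. Insert (B2) for both $|\mathbf r\rangle$ and $|\mathbf r'\rangle$; by the radial bound we may assume $|\zeta'|\le a+\delta$. The Gaussian decay of coherent-state overlaps gives the last bound in Lemma 1.

The two conversions in Sec. IV A follow from (B1), with one operator a $\hat\Pi_B$ and the other a spectral projector. The trace is small by binomial tails for $\hat n$, and by (B2) for $\hat u$.

## Appendix C: Error of the Linearization

Put $\hat Z=(\hat J_z-Nz_*/2)/\sqrt N$. Up to a phase, $\hat U$ equals $e^{-ik\hat Z^2}$ times a rotation that fixes $\mathbf r_*$. That rotation has the form $e^{i\phi_0\hat n}$. With a suitable origin for the azimuth,

$$\hat Z=-\frac{z_*\hat n}{\sqrt N}+\frac{\sqrt{1-z_*^2}}2\Big(\sqrt{1-\hat n/N}\;\hat b+\text{H.c.}\Big).$$

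Extend $\hat Z$ by zero to $n>N$. Define $\hat Z_0=\frac12\sqrt{1-z_*^2}\,(\hat b+\hat b^\dagger)$ and $\hat U_0=e^{-ik\hat Z_0^2}e^{i\phi_0\hat n}$.

Both $\hat Z$ and $\hat Z_0$ are tridiagonal, with entries $O(\sqrt{n+1})$. Their difference has entries $O((n+1)/\sqrt N)$. The Gaussian evolution acts linearly on $\hat b$, so it changes moments of $\hat n+1$ by bounded factors. Duhamel's formula gives

$$\|(\hat U-\hat U_0)\psi\|\le CN^{-1/2}\|(\hat n+1)^{3/2}\psi\|.$$

Use this for the component of $\psi$ with $n\le N^{1/3}$, and the bound 2 for the rest. The result is $CN^{-1/6}\|(\hat n+1)^{1/2}\psi\|$. Telescoping over the word proves Lemma 2.

For Eq. (8), let $\hat{\mathbf b}$ be the vector of quadratures. Parseval's formula gives

$$F_i=\int\frac{d^2\kappa}{4\pi}\,\big\langle e^{i\kappa\cdot M_i\hat{\mathbf b}}\big\rangle_{\rm in}\,e^{-\kappa^T(1+\Sigma_i)\kappa/8}.$$

Replacing the expectation by 1 gives $G_i$. The expectation has modulus at most 1 and differs from 1 by at most $C|\kappa|\|M_i\|\langle\hat n+1\rangle_{\rm in}^{1/2}$.

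## Appendix D: Proof of Proposition 4

Put $\varepsilon=e^{-d}$ and $\Delta=\ell^{1/10}$. In both regimes considered, $v\le C/\ell$.

### 1. Upper bound

Every orbit satisfies $\|\zeta'\|\le e^\xi\|\zeta\|+C\|\zeta\|^2+C\delta$. Hence

$$X_{t+1}\le\max\{2d,\ X_t+\xi_{t+1}+Ce^{X_t-\ell}+\varepsilon\}.\tag{D1}$$

While $X\le\ell-d$, the difference $X-Y$ grows by at most $C\varepsilon$ per step, or is reset to at most $2d$. It therefore suffices to show that $X_s>\ell-d$ implies $Y_s\ge\ell-2\Delta$.

Define a *flush* as $\lceil C\ln d\rceil$ controls followed by $\lceil d^3\rceil$ steps whose partial sums are nonpositive and end below $-2d-1$. The controls bring any orbit to $X\le\ell-4\ln d$. By (D1), the flush then ends with $X\le\ell-2d$.

A flush has probability at least $d^{-C}$. Indeed, the required total sum has probability at least $c$ by the central limit theorem, and some cyclic shift of those steps has nonpositive partial sums.

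Read the word backward from a time $s$. At the first passages of $\tilde W$ below successive multiples of $-Cd^3$, test whether the preceding letters form a flush. The tests use fresh letters. For small $\gamma_0$, the probability that $\tilde W$ reaches $-\Delta$ with every test failing is negligible. Discard the words for which this happens at any $s\le T$.

Suppose now that $X_s>\ell-d$ and $Y_s<\ell-2\Delta$. There is a last time $r<s$ with $Y_r\ge\ell-\Delta$. For the start from $|0\rangle$, this holds because $X-Y\le2d+1$ up to the first time $X$ exceeds $\ell-d$.

On $(r,s]$ the walk is not reflected at the top. So $W_s-W_r<-\Delta$, and $W$ never rises by more than $\ell-\Delta$ in that interval. A flush therefore ends at some $r'\in(r,s]$ with $W\le W_{r'}$ on $[r',s]$. Iterating (D1) from $r'$ gives

$$X_s\le\max\{\ell-2d,\ \ell-\Delta+2d\}+1<\ell-d.$$

This contradiction proves (a).

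### 2. Lower bound

Let $X^u_t=\ell+\ln|u_t|\le X_t$. Outside a negligible event, three statements hold throughout $[0,T]$.

1. If step $s$ is a control, $Y\le\ell/5$ on $[s,t]$, and $W_t-W_s\ge2d$, then $X^u_t\ge W_t-W_s-d$. This follows from part (a), Lemma 2, Eqs. (5) and (7), and a union bound. An initial $|0\rangle$ counts as a control at time 0.
2. The orbit never spends $Cd$ consecutive steps in the set covered by (A3).
3. Every rise of $W$ by $\ell/7$ takes at least $\ell^{15/8}$ steps, by Hoeffding's inequality.

From the first zero of $Y$, divide time into three kinds of phases.

A *core phase* begins at a control with $Y\le D$, where initially $D=0$. It ends when $Y$ reaches $\ell/6$. Apply statement 1 from the later of its beginning and the last zero of $Y$. This gives $X\ge Y-D-d$ throughout. At its end the same bound holds for $X^u$, and part (a) then places the orbit in $\mathcal A_\varepsilon$.

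An *aligned phase* lasts while the orbit is in $\mathcal A_\varepsilon$ with $X^u\ge2d$. By (A2), $\max(0,Y-X^u)$ grows by at most $C\varepsilon$ per step. If the phase ends with $X^u<2d$, its last step is a control, and a new core phase begins there.

Otherwise it ends with $|u|>\varepsilon$, and an *outer phase* lasts until the next entry into $\mathcal A_\varepsilon$. The norm changes by a bounded factor per step, so statement 2 gives $\|\zeta\|\ge e^{-Cd}$ throughout. At reentry, $|u|\ge\|\zeta\|^j\ge e^{-Cd}$. Thus $Y-X\le Cd$ during this phase, and $Y-X^u\le Cd$ at its end.

It follows that $D$ increases by at most $Cd$ from one core phase to the next. As long as $D\le\ell^{1/2}$, every completed core phase contains a rise by $\ell/7$. By statement 3 there are at most $\ell^{3/8}+1$ core phases. For $\gamma_0\le1/10$, the total deficit $Cd\,\ell^{3/8}$ stays below $\ell^{1/2}$. This proves (b).

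## Appendix E: The Critical Amplitude

Take $p=p_c$ and $2h\le h'\le h^3$, and set $b=K\ln h$ with $K$ large. Let $\sigma$ and $\sigma'$ be the exit times for $h$ and $h'$. Consider paths that exit through $-h'$.

- If $\tilde W$ ever exceeds $b$, a control follows its maximum, so $G_{\sigma'}\le Ce^{-b}$.
- If $\tilde W$ exits through $-h$ and then stays below $-b$, then $|G_{\sigma'}-G_\sigma|\le Ch^7e^{-2b}$. This uses $\sigma'\le h^7$, which fails with probability at most $e^{-ch}$.
- Otherwise, $0\le G_{\sigma'}\le G_\sigma$.

By gambler's ruin, a walk starting near $-h$ reaches $-h'$ before the level $b$, or before $-b$, with probability $(h+O(b))/h'$. Therefore

$$h'\mathcal G_{p_c}(h')=h\,\mathcal G_{p_c}(h)\,[1+O(\ln h/h)]+O(h^{-10}).\tag{E1}$$

The errors are summable along $h,h^2,h^4,\dots$, and (E1) covers the values in between. So the limit $A$ exists and is finite.

With probability at least $c/h$, the walk stays nonpositive and reaches $-h$ within $h^3$ steps. On that event $G_\sigma\ge ch^{-3}$. Hence $h\,\mathcal G_{p_c}(h)\ge ch^{-3}$, which dominates the additive errors in (E1). Thus $A>0$.

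The likelihood ratio of $p$ to $p_c$ up to time $\sigma$ is $\exp[O(|\alpha|h+\alpha^2\sigma)]$. If $|\alpha|\le Ch^{-4/3}$, it tends to 1 on $\{\sigma\le h^{5/2}\}$. The complement has probability at most $e^{-c\sqrt h}$ under both laws. This proves the second claim of Lemma 3.

For the last claim, repeat the three cases with $h=\alpha^{-3/4}$ and $h'=\infty$. The probability of never rising by $y$ is $1-e^{-\alpha(y+O(1))}$. By Hoeffding's inequality, $\tilde W_i\le-c\alpha i$ for all $i>\alpha^{-3}$, except with probability $O(h^{-10})$. Those terms contribute $O(h^{-10})$ to $\Sigma_\infty$. Therefore

$$F_\infty=\alpha h\,\mathcal G_p(h)\,[1+o(1)]+O(h^{-10})\sim A\alpha.$$

## Appendix F: Transverse Fluctuations

The Husimi mean of $|\zeta|^2$ is $(\langle\hat n\rangle+1)/(N+2)$. With probability $p$ the last step was a control, and its output satisfies $\langle\hat n(N-\hat n)\rangle\ge cN\langle\hat n\rangle_{\rm in}$. So $s_\perp^2$ is comparable to $\mathbb E\|\zeta\|^2$, up to $O(1/N)$.

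In the critical window, $|v|\le C/\ell$. Jensen's inequality at $p_c$ also gives $\mathbb Ee^\xi\ge1+c$.

### 1. Upper bound

Write $y=\ln\|\zeta\|$. For $y\ge-\ell/4$, each step satisfies $y'\le y+\xi+Ce^y$.

Let $\varphi(y)=y-Ke^y$ for $y\le y_*$, and let $\varphi$ be constant above $y_*$. Choose $K$ large and then $y_*$ very negative. For $y\ge-\ell/4$, the conditional mean increment of $\varphi$ is at most

$$|v|-e^y\,\mathbf 1(y\le y_*),$$

and its increments are bounded.

Stationarity of the mean of $(\varphi+\ell/5)_+^2$ then gives

$$\mathbb E\big[(\varphi+\ell/5)_+\,e^y;\ y\le y_*\big]\le C.$$

Hence $\mathbb E[\|\zeta\|;\,y\le y_*]\le C/\ell$. A run of controls of fixed length carries every point with $y>y_*$ into a shell $c\le\|\zeta\|\le e^{y_*}$. Stationarity therefore also gives $\Pr(y>y_*)\le C/\ell$. Together these give $s_\perp^2\le C/\ell$.

### 2. Lower bound

Fix a small constant $\varepsilon$ and let $\mathcal O=\{\|\zeta\|>\varepsilon^3\}$. Call $-\ln\|\zeta\|$ the *depth*. From a point of depth $y\ge0$, we claim that

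$$\Pr(\text{reach depth }\ell/10\text{ before }\mathcal O)\le C(1+y)/\ell.\tag{F1}$$

By (A3), the time to enter $\mathcal A_\varepsilon$, reach $\mathcal O$, or reach that depth has an exponential tail. The mean of $-\ln|u|$ at entry is thus at most $C(1+y)$. Reaching the depth before entry has probability at most $C(1+y)/\ell$, by Markov's inequality.

After entry, stop on reaching $\mathcal O$ or $|u|\le e^{-\ell/10}$, and put

$$\Psi=\ln|u|-K_1q+K_2|u|.$$

By (A2), its drift is at least

$$v-C(|u|+q)+K_1[(1-\theta_0)q-C|u|]+K_2(c-C\varepsilon)|u|.$$

Choose $K_1$ large, then $K_2$ large, then $\varepsilon$ small. The drift is then at least $v$, and the increments are bounded with variance at least $c$. So $e^{K_3\Psi/\ell}$ is a submartingale for a large constant $K_3$. Optional stopping proves (F1).

Now run the steady state. During $[T-\ell^2,T]$, with probability at least $c$, the walk $Y$ visits $\ell$ and later 0. By Proposition 4, the orbit then reaches depth at most $\ell^{1/2}$, and later depth $\ell/10$. By (F1), it visits $\mathcal O$ in between, except with probability $O(\ell^{-1/2})$.

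Sum over the time of the last such visit, and apply (F1) to the point that follows it. This gives

$$c\le\ell^2\,\Pr(\mathcal O)\,\frac C\ell.$$

Hence $\Pr(\mathcal O)\ge c/\ell$, and $s_\perp^2\ge c/\ell$.
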